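\documentclass[final,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\thin}{thin}
\DeclareMathOperator{\pthin}{pthin}

\begin{document}

\begin{frontmatter}

\title{Intersection models and a recognition dichotomy for proper $k$-thin graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thinness and proper thinness are width parameters that take the value one on
interval graphs and on proper interval graphs, respectively. Bonomo-Braberman and
Brito characterized the 2-thin and the proper 2-thin graphs by rectangle
intersection models. The complexity of recognizing proper $k$-thin graphs has
remained open for every fixed $k\geq 2$.

We extend both characterizations to all $k$, using boxes in $\mathbb{R}^k$, and we
determine for which $k$ the proper one can be tested efficiently. Proper 2-thin
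graphs can be recognized, and their rectangle models built, in polynomial time. For
every fixed $k\geq 3$, recognizing proper $k$-thin graphs is NP-complete. The same
dichotomy holds when the partition into $k$ classes is part of the input.
\end{abstract}

\begin{keyword}
box intersection graphs, NP-completeness, proper thinness, recognition
algorithms, thinness
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

An algorithm for graphs of bounded width usually needs a representation of small
width as part of its input. This raises two questions about any width parameter.
One is structural: what do the graphs of width at most $k$ look like? The other is
algorithmic: can a representation be found from the graph alone?

\subsection{Our focus}

We study these questions for \emph{thinness}, due to Mannino, Oriolo, Ricci and
Chandran~\cite{MORC}, and especially for \emph{proper thinness}, due to Bonomo and
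de Estrada~\cite{BD}. Many partition and domination problems can be solved in
polynomial time when a representation of bounded proper thinness is
available~\cite{BD}. Our starting point is the description by Bonomo-Braberman and
Brito~\cite{BB} of 2-thin and proper 2-thin graphs as intersection graphs of
rectangles.

\subsection{Thinness and proper thinness}

Let $G=(V,E)$ be a graph with a vertex ordering $\prec$ and a partition of $V$ into
classes, and write $c(v)$ for the class of $v$. Consider the following conditions
on the triples $u\prec v\prec w$ with $uw\in E$:
\[
c(u)=c(v)\ \Rightarrow\ vw\in E, \qquad\qquad c(v)=c(w)\ \Rightarrow\ uv\in E.
\]
The ordering and the partition are \emph{consistent} if the first condition always
holds, and \emph{strongly consistent} if both do. In the latter case we call the
ordering a \emph{layout} of the partition. The graph is \emph{$k$-thin} (resp.\
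\emph{proper $k$-thin}) if some ordering is consistent (resp.\ strongly
consistent) with some partition into $k$ classes, which may be empty. The least
such $k$ is $\thin(G)$ (resp.\ $\pthin(G)$).

\subsection{Algorithmic aspects of thinness}

Proper 1-thin graphs are the proper interval graphs, which can be recognized in
linear time~\cite{FMM}. For a given ordering, a smallest strongly consistent
partition can be computed in polynomial time~\cite{BD}. For a given partition with
arbitrarily many classes, deciding whether a layout exists is
NP-complete~\cite{BD}. The case of a fixed number $k\geq 2$ of classes is listed as
open in~\cite{BB}.

Shitov~\cite{Shitov} proved that computing the thinness is NP-hard. Rivero,
Brandwein and Bonomo-Braberman~\cite{RBB} report a recent manuscript showing that
recognizing $k$-thin graphs is NP-complete for each fixed $k\geq2$, and that
computing the proper thinness is NP-hard. They also record that the recognition of
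\emph{proper} $k$-thin graphs for fixed $k$ is open. Proper 2-thin graphs have been
characterized within trees~\cite{BMP} and within trivially perfect
graphs~\cite{RBB}.

We settle both problems on strong consistency for every fixed $k$; see
Table~\ref{tab:algo}. Our algorithm for $k=2$ has a very large exponent, and we
make no claim that it is practical.

\begin{table}[t]
\small\centering
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Question, for fixed $k$} & $k=1$ & $k=2$ & $k\geq3$\\ \hline
Is $G$ proper $k$-thin? & P~\cite{FMM} & P, Thm~\ref{thm:algo} & NP-c, Thm~\ref{thm:hard}\\ \hline
Has a given $k$-partition a layout? & P~\cite{FMM} & P, Thm~\ref{thm:algo} & NP-c, Thm~\ref{thm:hard}\\ \hline
\end{tabular}
\caption{The complexity of strong consistency with $k$ classes.}\label{tab:algo}
\end{table}

\subsection{Graph intersection models}

Chandran, Mannino and Oriolo~\cite{CMO} showed that $k$-thin graphs are
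intersection graphs of boxes in $\mathbb{R}^k$. For $k=2$, this was sharpened to a
characterization in~\cite[Section~3]{BB}. A graph is 2-thin exactly when it has a
\emph{blocking 2-diagonal} model, and proper 2-thin exactly when it has one that is
also \emph{bi-semi-proper}.

Blocking is a condition on pairs of rectangles. In dimension three, the same
condition on pairs does not even bound the thinness
(Proposition~\ref{prop:grid}). We replace it by a condition on up to $k$ boxes.
With the definitions of Section~\ref{sec:box}, which agree with those of~\cite{BB}
for $k=2$, Theorems~\ref{thm:box}, \ref{thm:algo} and~\ref{thm:hard} combine as
follows.

\begin{theorem}\label{thm:main}
For every $k\geq1$, a graph is $k$-thin if and only if it has a blocking
$k$-diagonal model, and proper $k$-thin if and only if it has a semi-proper
blocking $k$-diagonal model. For $k\leq2$, one can find a model of the latter kind,
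or decide that none exists, in polynomial time. For every fixed $k\geq3$, deciding
whether one exists is NP-complete.
\end{theorem}

\subsection{Outline}

Section~\ref{sec:box} contains the intersection models, Section~\ref{sec:two} the
algorithm for two classes, and Section~\ref{sec:three} the hardness proof for three
or more classes.

\subsection{Basic definitions}

Graphs are finite and simple, and $n=|V|$. We write $N(v)$ for the neighborhood of
$v$, and $N[v]=N(v)\cup\{v\}$. A set is \emph{complete to} another if all possible
edges between them are present. When the classes are ordered, the \emph{rank}
$\rho(v)$ is the position of $v$ in its class. An \emph{interval} of a class is a
possibly empty set of consecutive vertices, and its \emph{ends} are its first and
last vertices. A \emph{cross edge} joins two different classes. A \emph{prefix} of
an ordering is the set of its first $i$ vertices, for some $0\leq i\leq n$.

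\section{Box intersection models for $k$-thin and proper $k$-thin graphs}\label{sec:box}

We follow the plan of~\cite{BB}. Each box is stretched until it is about to meet a
non-neighbor, and an ordering is recovered from a model by sorting an acyclic
digraph.

\subsection{Formal definitions of $k$-diagonal, blocking, and semi-proper}

A \emph{box} is a set $v=\prod_{h=1}^k[v_h^-,v_h^+]$, and its \emph{upper corner} is
$(v_1^+,\dots,v_k^+)$. A \emph{model} of $G$ is a family of boxes whose intersection
graph is $G$. We identify vertices with their boxes.

A model is \emph{$k$-diagonal} if the upper corners are distinct and there are $k$
lines parallel to $(1,\dots,1)$, the \emph{diagonals}, with the following property.
For each box $v$ there is an $i$ such that its upper corner lies on the $i$-th
diagonal, $v_i^+<0$, and $v_h^+>0$ for all $h\neq i$. We then say that $v$ is
\emph{on} that diagonal. Its \emph{prolongation} is obtained by replacing the
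$i$-th factor of $v$ by $\mathbb{R}$.

A $k$-diagonal model is \emph{blocking} if every nonempty set of boxes on pairwise
distinct diagonals has a member whose prolongation meets all the other members. It
is \emph{semi-proper} if, whenever $u$ and $v$ are on the same diagonal and
$u_1^+<v_1^+$, we have $u_h^-\leq v_h^-$ for all $h$.

For $k=2$, blocking says that two rectangles on different diagonals have
intersecting projections on at least one axis. This is the blocking property
of~\cite{BB}, and semi-proper is what is called bi-semi-proper there.

\subsection{Definition and properties of the model $\mathcal{M}(G)$}

Let $\prec$ be consistent with the partition $V^1,\dots,V^k$. Let $\lambda_h(v)$ be
the rank of the last non-neighbor of $v$ in $V^h$ that precedes $v$, or $0$ if
there is none. The model $\mathcal{M}(G)$ assigns to $v\in V^i$ the box given by
\[
v_h^-=\lambda_h(v)-n-\tfrac12\ \ \text{for all }h,\qquad
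v_i^+=\rho(v)-n-1,\qquad v_h^+=\rho(v)\ \ \text{for }h\neq i.
\]

\begin{lemma}\label{lem:model}
$\mathcal{M}(G)$ is a blocking $k$-diagonal model of $G$. If $\prec$ is a layout,
then $\mathcal{M}(G)$ is semi-proper.
\end{lemma}

\begin{proof}
The upper corners are clearly as required. Let $u\prec v$, with $u\in V^i$ and
$v\in V^j$. Since $\lambda_j(u)<\rho(v)$, we have $u_j^-<v_j^+$. We also have
$u_h^-<0<v_h^+$ for $h\neq j$, and $v_h^-<0<u_h^+$ for $h\neq i$. Hence the
prolongation of $u$ meets $v$. The boxes themselves meet if and only if
$v_i^-\leq u_i^+$, that is, $\lambda_i(v)<\rho(u)$. By consistency, this is
equivalent to $uv\in E$. So we have a model of $G$, and in any set of boxes the
first one in $\prec$ satisfies the blocking condition.

In a layout, if $u\prec v$ and $c(u)=c(v)$, then a non-neighbor of $u$ preceding $u$
is a non-neighbor of $v$. Thus $\lambda_h(u)\leq\lambda_h(v)$ for all $h$.
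\end{proof}

\subsection{Characterization of (proper) $k$-thin graphs as box intersection graphs}

\begin{theorem}\label{thm:box}
A graph is (proper) $k$-thin if and only if it has a (semi-proper) blocking
$k$-diagonal model.
\end{theorem}

\begin{proof}
$\Rightarrow$) This is Lemma~\ref{lem:model}.

$\Leftarrow$) Let $V^i$ be the set of boxes on the $i$-th diagonal, ordered by $<$
according to their upper corners. For $u\in V^i$ and $v\in V^j$ with $i\neq j$,
write $u\to v$ if $u_i^+<v_i^-$. In that case the prolongation of $v$ misses $u$.
By the blocking property, the projections of $u$ and $v$ meet on every axis other
than $i$ and $j$. Also $u_i^-<0<v_i^+$ and $v_j^-<0<u_j^+$. Hence $uv\notin E$ if
and only if $u\to v$ or $v\to u$. Moreover,
\begin{equation}\label{eq:down}
u'<u\ \text{ and }\ u\to v\quad\text{imply}\quad u'\to v.
\end{equation}

Suppose that the digraph formed by $<$ and $\to$ has a directed cycle, and take a
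shortest one. By~\eqref{eq:down}, it uses only arcs $\to$. If it had two vertices
$u'<u$ in one class, \eqref{eq:down} would give a shortcut from $u'$ to the
successor of $u$. So its boxes are on distinct diagonals, and the prolongation of
each one misses its predecessor. This contradicts the blocking property.

Let $\prec$ be a topological ordering, and let $u\prec v\prec w$ with $uw\in E$.
Suppose that $c(u)=c(v)$. If $w$ is in this class too, then $w_h^-\leq u_h^+<v_h^+$
and $v_h^-<w_h^+$ for all $h$, so $vw\in E$. Otherwise, $vw\notin E$ would give
$v\to w$ and hence $u\to w$, a contradiction. So $\prec$ is consistent with the
partition.

Now let the model be semi-proper and $c(v)=c(w)$, so that
$v_h^-\leq w_h^-\leq u_h^+$ for all $h$. If $u$ is in the same class, then also
$u_h^-<v_h^+$ for all $h$, and $uv\in E$. Otherwise, these inequalities exclude
$u\to v$, while $u\prec v$ excludes $v\to u$. Again $uv\in E$.
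\end{proof}

\subsection{Necessity of blocking for more than two boxes}

The $r\times r$ grid has thinness at least $r/4$~\cite{CMO}. Nevertheless, the
following holds.

\begin{proposition}\label{prop:grid}
Every grid has a semi-proper 3-diagonal model in which every two boxes on distinct
diagonals satisfy the blocking condition.
\end{proposition}

\begin{proof}
Put the vertex $(x,y)$ in the class $x+y \bmod 3$, and order each class by $x+y$ and
then by $x-y$. The union of two classes splits into strips $x+y\in\{s,s+1\}$, with
no edges between different strips. Order it by strip and then by $x-y$. This extends
the two class orders, and it is a layout because every edge joins consecutive
vertices. The construction of $\mathcal{M}(G)$ and the proof of
Lemma~\ref{lem:model}, apart from blocking for three or more boxes, involve only two
classes at a time. So they apply to these three layouts.
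\end{proof}

\section{Recognition of proper 2-thin graphs}\label{sec:two}

As in Saxe's algorithm for bandwidth~\cite{Saxe}, we use dynamic programming over a
polynomial number of candidate prefixes. The difficulty is that the layouts of a
connected graph, even of a star, can have exponentially many prefixes in total. We
therefore single out \emph{canonical} layouts. We show that each prefix of a
canonical layout can be recovered from $G$ and $O(\log n)$ further bits, without
knowing the partition.

Throughout this section the classes are $A$ and $B$. We fix distinct \emph{labels}
$\ell(v)\in\{1,\dots,n\}$, and write $\ell(C)$ for the least label in a set $C$.

\subsection{Double orders and canonical layouts}

A \emph{double order} consists of a linear order $<$ on each class such that:
\begin{itemize}
\item[(D1)] if $u<v<w$ are in one class and $uw\in E$, then $uv,vw\in E$;
\item[(D2)] if $u\leq w$ in one class, $x\leq z$ in the other, and $uz,wx\in E$,
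then the interval $[u,w]$ is complete to the interval $[x,z]$.
\end{itemize}
Condition (D2) is a variant of the strong orderings of bipartite permutation
graphs~\cite{SBS}. It plays the role of the bipartite patterns
of~\cite[Section~5]{BB}.

\begin{lemma}\label{lem:double}
Every layout restricts to a double order. In a double order, $N[v]\cap X$ is an
interval for every vertex $v$ and class $X$. As $v$ increases within its class, both
ends of this interval are nondecreasing, over those $v$ for which it is nonempty.
\end{lemma}

\begin{proof}
For a layout, (D1) is immediate. For (D2), let $v\in[u,w]$ and $y\in[x,z]$, and
assume by symmetry that $v\prec y$. Then $u\preceq v\prec y\preceq z$, so $uz\in E$
gives $vz\in E$ and then $vy\in E$.

The interval property follows from (D1), and from (D2) with $u=w$. Let $u<w$, and let
$z$ and $x$ be the first vertices of $N[u]\cap X$ and $N[w]\cap X$. If $x<z$, then
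(D1) or (D2) gives $x\in N[u]$, a contradiction. The argument for last vertices is
symmetric.
\end{proof}

A double order is \emph{minimal} if its sequence of ranks, listed by increasing
label, is lexicographically smallest among the double orders of the same partition.
If $N[v]$ meets both classes, let $\sigma(v)$ be the sum of four ranks: those of the
first and last vertices of $N[v]\cap A$ and of $N[v]\cap B$. The \emph{key} of such
a vertex is $\kappa(v)=(\sigma(v),\ell(v))$, and keys are compared
lexicographically. A layout is \emph{canonical} if it restricts to the minimal
double order and any two adjacent vertices that have keys appear in increasing order
of key.

\begin{lemma}\label{lem:canon}
If $(A,B)$ has a layout, then it has a canonical layout.
\end{lemma}

\begin{proof}
Take the minimal double order. If $u<v$ have keys, then $\sigma(u)\leq\sigma(v)$ by
Lemma~\ref{lem:double}, and equality implies $N[u]=N[v]$. In that case $u$ and $v$
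can be exchanged, so minimality gives $\ell(u)<\ell(v)$. Hence keys increase along
each class.

We adapt the digraph of~\cite[Section~2]{BB}. For $v$ and $y$ in different classes,
write $v\to y$ if there is an edge $wx$ with $w\geq v$ and $x\leq y$, and in addition
either $vy\notin E$ or $\kappa(v)<\kappa(y)$. Suppose that $<$ and $\to$ form a
directed cycle. Each class induces a transitive tournament, so a shortest cycle has
the form $v\to y\leq y'\to v'\leq v$. Its two arcs $\to$ provide edges $wx$ and $uz$
with
\[
u\leq v'\leq v\leq w,\qquad x\leq y\leq y'\leq z .
\]
By (D2), both $vy$ and $v'y'$ are edges. Thus
$\kappa(v)<\kappa(y)\leq\kappa(y')<\kappa(v')\leq\kappa(v)$, which is impossible.

Let $\prec$ be a topological ordering, and let $u\prec v\prec w$ with $uw\in E$. If
all three vertices are in one class, (D1) applies. If $c(u)=c(v)\neq c(w)$ and
$vw\notin E$, the edge $wu$ gives $w\to v$. If $c(u)\neq c(v)=c(w)$ and
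$uv\notin E$, it gives $v\to u$. Both are impossible, so $\prec$ is a layout. Every
cross edge yields an arc from its smaller key to its larger key, so $\prec$ is
canonical.
\end{proof}

\subsection{The structure of a cut}\label{sec:cut}

In Sections~\ref{sec:cut} and~\ref{sec:free}, $G$ is connected, $\prec$ is a
canonical layout, $L\neq\emptyset,V$ is one of its prefixes, and $R=V\setminus L$. We
call $L$ and $R$ the \emph{sides}. The \emph{rays} are $L\cap A$, $L\cap B$,
$R\cap A$ and $R\cap B$. The \emph{inner end} of a nonempty ray is its last vertex
if the ray lies in $L$, and its first vertex otherwise. We define two sets $P_A$ and
$P_B$.

\medskip\noindent\textbf{Case 1:} Some cross edge joins $L$ and $R$.

By strong consistency, the inner ends of the two rays that it joins are adjacent.
Call them the \emph{pivots} $a\in A$ and $b\in B$, and let $P_A=N[a]$ and $P_B=N[b]$.

\medskip\noindent\textbf{Case 2:} No cross edge joins $L$ and $R$.

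For each class $X$, if both rays of $X$ are nonempty and their inner ends $x,x'$ are
adjacent, let $P_X=N[x]\cap N[x']$. Otherwise let $P_X=\emptyset$. In this case
$P_X\subseteq X$.

\medskip
A pair $uv$ of distinct vertices is \emph{expected} if $u\in P_{c(v)}$ and
$v\in P_{c(u)}$. It is \emph{deviant} if it is an expected non-edge or an unexpected
edge.

\begin{lemma}\label{lem:cut}
Each of $P_A,P_B$ meets each ray in an interval that is empty or contains the inner
end. An expected non-edge joins the two sides. An unexpected edge lies within one
side.
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{lem:double}. For the others, we show
that expected pairs within a side are edges, and that edges between the sides are
expected.

Consider Case~1, and let $uv$ be expected and within one side. If $u,v\in A$, then
they lie in $N[a]$ and are both $\leq a$ or both $\geq a$, so $uv\in E$ by (D1). The
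same holds in $B$. If $u\in A$ and $v\in B$, then (D2) applied to the edges $ub$ and
$av$ gives $uv\in E$. Now let $uv\in E$ with $u\in L$ and $v\in R$, say $u\in A$. If
$v\in A$, then $u\leq a\leq v$, and (D1) gives $u,v\in N[a]$. If $v\in B$, then
$u\leq a$ and $b\leq v$, and (D2) applied to $uv$ and $ab$ gives $ub,av\in E$.

In Case~2, expected pairs and edges between the sides lie within a class $X$. Two
vertices of $P_X$ in one ray are adjacent by (D1). If $uv$ is an edge with
$u\leq x<x'\leq v$, where $x,x'$ are the inner ends, then (D1) makes $[u,v]$ a
clique. So $u,v\in P_X$.
\end{proof}

The \emph{type} of $v$ is the set of classes $X$ with $v\in P_X$. We call $v$
\emph{core}, \emph{middle} or \emph{outer} if its type has two, one or no elements,
respectively. A \emph{zone} is a nonempty set consisting of all vertices of one type
in one ray. Types decrease under inclusion as we move away from the inner end of a
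ray. Hence zones are intervals, and each ray has at most three of them.

Let $F$ be the set of ends of zones, so $|F|\leq24$. The \emph{profile} of a vertex
$v\notin F$ is $N(v)\cap F$. Since $F$ contains the inner ends, the profile
determines the type. A vertex $v\notin F$ is \emph{ambiguous} if some vertex
$v'\notin F$ on the other side has the same profile. We call $v'$ a \emph{mate} of
$v$.

\begin{lemma}\label{lem:amb}
Let $v$ be ambiguous.
\begin{itemize}
\item[$(i)$] If $v$ is middle, all vertices with its profile lie in $c(v)$.
\item[$(ii)$] If $v$ is core, it is adjacent to every other core vertex.
\item[$(iii)$] If $v$ is not core and $vw$ is deviant, then $vw\in E$,
$v\notin P_{c(w)}$ and $w\notin P_{c(v)}$. If moreover $c(w)=c(v)$, then $v$ and $w$
lie in the same zone.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v'$ be a mate of $v$.

$(i)$ It suffices to show that middle vertices that are mates lie in the same class.
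Otherwise we may assume that both have type $\{A\}$, with $v\in A$ and $v'\in B$. Let
$f$ be an end of the zone of $v$. The pair $vf$ is expected and within one side, so
it is an edge. The pair $v'f$ is unexpected and joins the sides, so it is not an
edge. Thus the profiles differ, a contradiction.

$(ii)$ An end of a core zone is on the side of $v$ or on that of $v'$. So it is
adjacent to one of them, and hence to both. By the interval property, $N[v]$
contains every core zone.

$(iii)$ By $(i)$, or because both are outer, $v$ and $v'$ form expected pairs with
the same vertices of $F$. They also have the same neighbors in $F$. As they lie on
different sides, Lemma~\ref{lem:cut} shows that no pair $vf$ with $f\in F$ is
deviant.

Let $Z$ be the zone of $w$. If $vw$ were expected, then $v$ would be adjacent to
both ends of $Z$ and hence to $w$, and $vw$ would not be deviant. So $vw$ is an
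unexpected edge, $v$ and $w$ are on the same side, and $v$ is adjacent to neither end
of $Z$. Therefore
\begin{equation}\label{eq:inside}
N[v]\cap c(w)\subseteq Z\setminus F .
\end{equation}
If $c(v)=c(w)$, this gives $v\in Z$. As $vw$ is unexpected, neither vertex is then in
$P_{c(v)}$.

Let $c(v)\neq c(w)$. In Case~2 there is nothing left to prove. In Case~1, say
$v\in A$ and $w\in B$. Since $b\in F$, \eqref{eq:inside} gives $v\notin P_B$. Suppose
that $w\in P_A$, and let $g$ be the end of $Z$ farther from the inner end of its
ray. Then $ag\in E$. Either $v\leq a$ and $g\leq w$, or $a\leq v$ and $w\leq g$. So
(D2) applied to $vw$ and $ag$ gives $vg\in E$, contrary to~\eqref{eq:inside}.
\end{proof}

\subsection{Free components}\label{sec:free}

Let $J$ be the graph on the non-core vertices whose edges are the deviant pairs with
at least one ambiguous end. By Lemma~\ref{lem:amb}$(iii)$, the edges of $J$ are
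unexpected edges of $G$, so every component of $J$ lies within one side. By the same
lemma, every deviant pair at an ambiguous non-core vertex is an edge of $J$, and an
edge of $J$ within a class stays within a zone.

A component $C$ of $J$ is \emph{free} if all its vertices are ambiguous. No deviant
pair then has exactly one end in $C$. A free component is \emph{mixed} if it meets
both classes, and \emph{simple} if it meets at most one zone in each class.

\begin{lemma}\label{lem:mixed}
Let $C$ be a mixed free component.
\begin{itemize}
\item[$(i)$] The type of each $v\in C$ is contained in $\{c(v)\}$, and no cross edge
has exactly one end in $C$.
\item[$(ii)$] If $u\in A\setminus C$ and $x\in B\setminus C$ are adjacent, then either
$u<C\cap A$ and $x<C\cap B$, or $u>C\cap A$ and $x>C\cap B$.
\end{itemize}
Furthermore, at most four free components are not simple.
\end{lemma}

\begin{proof}
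$(i)$ Since $J[C]$ is connected, every zone that meets $C$ contains an end of a cross
edge of $J[C]$. Lemma~\ref{lem:amb}$(iii)$ gives the claim on types. Thus every cross
edge of $G$ at a vertex of $C$ is unexpected, and so it lies in $J[C]$.

$(ii)$ Call $v\in C$ \emph{low} if $v<u$ or $v<x$, according to its class. We show
that no edge of $J[C]$ has exactly one low end. If a cross edge did, then (D2)
applied to it and to $ux$ would give a cross edge with exactly one end in $C$. If an
edge $vw$ within a class did, say $v<u<w$, then $u$ would lie in the zone of $v$ and
$w$. By (D1), $vu$ would be an unexpected edge, so $u\in C$. Both are impossible,
and $(ii)$ follows.

A free component that is not simple is mixed and meets both non-core zones $Z<Z'$ of
some ray. Suppose that two components $C,C'$ do so for the same ray. Choose ends of
cross edges $u\in C\cap Z$ and $u'\in C'\cap Z$. Since $u'$ precedes $C\cap Z'$, part
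$(ii)$ gives $u'<u$. Symmetrically, $u<u'$. So each of the four rays accounts for at
most one such component.
\end{proof}

The \emph{kind} of a simple free component is the set of pairs (class, type) of its
vertices. As $G$ is connected, some edge leaves the component, and that edge is
expected. So the component has a middle vertex. There are therefore at most seven
kinds: four within a single class and, by Lemma~\ref{lem:mixed}$(i)$, three mixed
ones.

\begin{lemma}\label{lem:move}
If $C\subseteq L$ and $C'\subseteq R$ are simple free components of the same kind,
then $\ell(C)<\ell(C')$.
\end{lemma}

\begin{proof}
For each class $X$ that meets $C$, let $t_X$ be the last vertex of $C'\cap X$. Move
$C\cap X$ to the place immediately after $t_X$, keeping its internal order. We claim
that the result is a double order.

We first check (D1) in such a class $X$. The vertices of $(C\cup C')\cap X$ have a
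common type. If it contains $X$, then by Lemma~\ref{lem:amb}$(iii)$ they all have
closed neighborhood $P_X\cap X$ in $G[X]$. So we have only placed twins of $t_X$ next
to $t_X$, which preserves (D1). If the type does not contain $X$, then $C\cap X$ and
$C'\cap X$ are unions of components of $G[X]$. There is no edge $uw$ with
$u\leq t_X<w$, since it would give $t_Xw\in E$ and so $w\in C'$. Thus the new order
on $X$ consists of three consecutive parts with no edges between them, each in its
old order. Again (D1) holds.

Now we check (D2). If $C$ and $C'$ lie in one class $X$, then no pair joining them to
the other class is deviant. So the moved vertices have the same neighbors in the
other class as $t_X$, and (D2) is preserved. If $C$ and $C'$ are mixed, split $V$ into
three parts: the vertices outside $C$ up to $t_A$ and $t_B$, the set $C$, and the
rest. After the move, the parts appear in this order in both classes, each in its old
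order. By Lemma~\ref{lem:mixed}, applied to $C$ and to $C'$, no cross edge joins two
parts. So the four vertices in the hypothesis of (D2) lie in one part, and (D2)
holds.

The move increases the rank of each vertex of $C$, increases no other rank, and
decreases the rank of each vertex of $C'$. By minimality, the vertex of least label
whose rank changes belongs to $C$.
\end{proof}

\subsection{A polynomial family of prefixes}

\begin{theorem}\label{thm:family}
Given a connected graph $G$, one can compute in time $O(n^{38})$ a family
$\mathcal{F}$ of $O(n^{36})$ vertex sets that contains every prefix of every
canonical layout of every partition of $V$ into two classes.
\end{theorem}

\begin{proof}
The \emph{record} of a prefix $L\neq\emptyset,V$ consists of the following data.
\begin{enumerate}
\item The vertices of $F$ with their sides, and the sets $P_A,P_B$, each given as
$\emptyset$ or as $N[f]\cap N[f']$ for some $f,f'\in F$, possibly equal.
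\item For each subset of $F$, the names of the rays in which it occurs as a profile.
\item One vertex of each free component that is not simple, with its side.
\item For each kind, the maximum of $\ell(C)$ over the simple free components
$C\subseteq L$ of that kind, or $0$ if there are none.
\item The number $|L|$.
\end{enumerate}
A record has at most $24+4+7+1=36$ entries that are vertices or integers in $[0,n]$,
and a bounded number of further bits. We show that $L$ can be computed from $G$ and
the record in time $O(n^2)$. The theorem follows by running this computation on all
candidate records, discarding those on which it fails, and adding $\emptyset$ and $V$.

Items 1 and 2 give all types, the set of ambiguous vertices, and the side of every
other vertex. By Lemma~\ref{lem:amb}$(i)$, they also give the class of every
ambiguous middle vertex. By Lemma~\ref{lem:amb}$(iii)$, an edge $vw$ at an ambiguous
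non-core vertex $v$ belongs to $J$ if and only if $v$ is outer or
$w\notin P_{c(v)}$. So we can compute $J$.

A component of $J$ that is not free contains a vertex of known side. Item 3 gives
the sides of the free components that are not simple. The remaining components are
simple, and we can compute their kinds. Indeed, each has a middle vertex, its middle
vertices have known classes, and any outer vertices lie in the other class. Item 4
and Lemma~\ref{lem:move} now give their sides.

It remains to place the set $U$ of ambiguous core vertices. If $U\neq\emptyset$, we
are in Case~1. For $v\in U$ and a class $X$, the interval $N[v]\cap X$ contains a
pivot. So its ends have ranks
\[
|L\cap X|-|N[v]\cap L\cap X|+1\qquad\text{and}\qquad |L\cap X|+|N[v]\cap R\cap X|.
\]
Hence $\sigma(v)=2|L|+2+|N[v]\cap R|-|N[v]\cap L|$. By Lemma~\ref{lem:amb}$(ii)$, $U$
is a clique. Thus $\sigma(v)$ differs from the known quantity
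\[
|N(v)\cap(R\setminus U)|-|N(v)\cap(L\setminus U)|
\]
by a constant independent of $v\in U$, and we can sort $U$ by key. As the layout is
canonical, this is the order $\prec$ on $U$. Its first $|L|-|L\setminus U|$ vertices
form $L\cap U$.
\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{thm:algo}
Given a graph in which some vertices may have a prescribed class in $\{A,B\}$, one
can find in time $O(n^{42})$ a partition $(A,B)$ respecting the prescriptions
together with a layout of it, or decide that none exists. In particular, proper
2-thin graphs can be recognized, and their semi-proper blocking 2-diagonal models
built, in polynomial time.
\end{theorem}

\begin{proof}
Layouts of the components can be concatenated, so we may assume that $G$ is
connected. By Lemma~\ref{lem:canon} and Theorem~\ref{thm:family}, it suffices to look
for a layout whose prefixes all lie in $\mathcal{F}$.

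By induction along each class, an ordering is a layout if and only if the following
holds whenever $u\prec v$ are consecutive in a class: every neighbor of $u$ after $v$
is adjacent to $v$, and every neighbor of $v$ before $u$ is adjacent to $u$.

Let $\bot$ be a dummy symbol with $N(\bot)=\emptyset$. A \emph{state} is a tuple
$(S,p_A,p_B,s_A,s_B)$ with $S\in\mathcal{F}$, $p_X\in S\cup\{\bot\}$ and
$s_X\in(V\setminus S)\cup\{\bot\}$. Here $p_X$ and $s_X$ stand for the previous and
the next vertex of class $X$. A \emph{step} chooses a class $X$ such that $v=s_X$ is
a vertex allowed in $X$, and replaces $S,p_X,s_X$ by $S\cup\{v\},v,s$, for some $s$.
We require that the result be a state and that
\[
N(p_X)\setminus(S\cup\{v\})\subseteq N(v),\qquad N(s)\cap S\subseteq N(v).
\]
Consider a sequence of steps from a state with $S=\emptyset$ to one with $S=V$. It
orders the vertices and assigns them classes, and along it $p_X$ and $s_X$ have their
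intended meaning. The two inclusions are then the conditions of the previous
paragraph. So such sequences correspond exactly to the required layouts.

There are $O(n^4|\mathcal{F}|)$ states, each with $O(n)$ candidate steps. With
$\mathcal{F}$ stored in a trie, a step is tested in time $O(n)$. A graph search
therefore takes time $O(n^{42})$. Lemma~\ref{lem:model} turns the layout into a
model.
\end{proof}

\section{NP-completeness for three or more classes}\label{sec:three}

With two classes, the components in Lemma~\ref{lem:move} can be placed one after
another at the same point. With three classes, two paths can run alongside each
other, and the length of one limits the length of the other. We use this to encode
the following problem.

\medskip\noindent\textsc{Unary Bin Packing}\\
\textbf{Instance:} Positive integers $s_1,\dots,s_q,m,b$, written in unary.\\
\textbf{Question:} Can $s_1,\dots,s_q$ be distributed among $m$ bins so that each
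bin has sum at most $b$?

\medskip
This problem is NP-complete, as it contains \textsc{3-Partition}~\cite{GJ}.
Multiplying $b$ and all the $s_i$ by $7$, we may assume $b\geq7$. The general idea of
fitting pieces into the gaps of a rigid frame is classical in hardness proofs for
ordering problems; see, for example,~\cite{GGJK}.

\subsection{Definition of the graphs $H$ and $G^*$}

Let $D=3b+3$ and $M=mD+6$. The graph $H$ has the following components.
\begin{itemize}
\item The \emph{frame} is a path $f_0f_1\dots f_M$ with the additional edges
$f_{jD+2}f_{jD+4}$, for $0\leq j\leq m$.
\item For each $i$ there is a \emph{piece} of size $s_i$, which is a path
$g_0g_1\dots g_{3s_i}$.
\end{itemize}
The triangle $T_j=\{f_{jD+2},f_{jD+3},f_{jD+4}\}$ is a \emph{wall}. For
$1\leq j\leq m$, \emph{bin $j$} consists of the $3b$ vertices
$f_{(j-1)D+5},\dots,f_{jD+1}$.

The \emph{color} of $f_t$, and of each vertex $g_t$, is $t \bmod 3$. The ends of an
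edge of $H$ have different colors, and we call the remaining color the \emph{third
color} of the edge. The graph $G^*$ is obtained from $H$ by joining every two
vertices of the same color, except for $f_0$ and $f_M$, which both have color $0$.

\subsection{Properties of the graph $G^*$}

\begin{lemma}\label{lem:rigid}
If a partition of $V(G^*)$ into three classes has a layout, then it is the partition
into colors.
\end{lemma}

\begin{proof}
Fix a color $i$. Bin 1 has $b\geq7$ vertices of color $i$. Their neighborhoods in
$H$ are pairwise disjoint, and each consists of one vertex of each other color, never
$f_0$ or $f_M$. Three of these $b$ vertices lie in a common class $X$.

Suppose that $X$ contains a vertex $v$ of another color. Two of the three vertices,
say $y$ and $y'$, are not adjacent to $v$. Let $x$ and $x'$ be their respective
neighbors in $H$ with the color of $v$. In $G^*$, the sets $N[x]$, $N[x']$ and $N[y]$
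meet $\{v,y,y'\}$ in $\{v,y\}$, $\{v,y'\}$ and $\{y,y'\}$, respectively. By
Lemma~\ref{lem:double}, applied to two classes at a time, each of them meets $X$ in
an interval. So none of $v,y,y'$ lies between the other two, which is absurd.

Thus, for each color, some nonempty class contains only vertices of that color.
There are only three classes, so the statement follows.
\end{proof}

An edge \emph{spans} a vertex in an ordering if the vertex lies strictly between its
ends.

\begin{lemma}\label{lem:yes}
If the instance has a packing, then the partition of $G^*$ into colors has a layout.
\end{lemma}

\begin{proof}
Order the frame by index, and list the pieces packed in each bin in any order.
Consider a piece packed in bin $j$, and let $e$ be the total size of the pieces
listed before it in that bin. Put $h=(j-1)D+4+3e$, and insert each $g_t$ between
$f_{h+t}$ and $f_{h+t+1}$. The last vertex of a piece and the first vertex of the next
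fall in the same gap, and we put them in this order. Since $h+t\leq jD+1$, everything
is inserted between $T_{j-1}$ and $T_j$.

As $h\equiv1\pmod 3$, the vertices $f_{h+t}$ and $f_{h+t+1}$ have colors $t+1$ and
$t+2$ modulo $3$. So $g_t$ has the third color of the frame edge that spans it. The
edge $g_tg_{t+1}$ spans only $f_{h+t+1}$, which has its third color. The additional
edge of a wall spans only the remaining vertex of the wall. Hence the edges of $H$
span only vertices of their third color, and they violate no condition.

Within a color, the only non-edge is $f_0f_M$, and it joins the first and last
vertices of the ordering. So the other edges of $G^*$ violate no condition either.
\end{proof}

\begin{lemma}\label{lem:no}
If the partition of $G^*$ into colors has a layout, then the instance has a packing.
\end{lemma}

\begin{proof}
The cross edges of $G^*$ are exactly the edges of $H$. So strong consistency gives:
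\begin{itemize}
\item[$(*)$] if an edge of $H$ spans a vertex that is adjacent in $H$ to neither of
its ends, then this vertex has the third color of the edge.
\end{itemize}

Reversing the layout if necessary, assume $f_0\prec f_M$. Every other vertex of
color $0$ is adjacent to both of these nonadjacent vertices, so it lies between them.
Every vertex of a piece has color $0$ or has a neighbor of color $0$ in the piece. By
$(*)$, the edge to that neighbor spans neither $f_0$ nor $f_M$. So all pieces lie
between $f_0$ and $f_M$.

Let $Y$ be a connected subgraph of $H$ with no vertex in $T_j$ or adjacent in $H$ to
$T_j$. We claim that $Y$ lies entirely before or entirely after $T_j$. A vertex of $Y$
between two vertices of $T_j$ would be spanned by two edges of $T_j$, and these have
different third colors. An edge of $Y$ spanning all of $T_j$ would span three colors.
Both contradict $(*)$, which proves the claim. It applies to every piece, and also to
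$H[\{f_0,\dots,f_{jD}\}]$ and $H[\{f_{jD+6},\dots,f_M\}]$. As $T_j$ has a vertex of
color $0$, we obtain
\begin{equation}\label{eq:wall}
\{f_0,\dots,f_{jD}\}\prec T_j\prec\{f_{jD+6},\dots,f_M\}.
\end{equation}

Call an edge of a piece \emph{marked} if its ends have colors $1$ and $2$. A piece of
size $s_i$ has $s_i$ marked edges. Every marked edge spans a frame vertex. Otherwise,
since it lies between $f_0$ and $f_M$, some frame edge would span both of its ends,
and by $(*)$ they would have the same color. Choose one spanned frame vertex for each
marked edge. It has color $0$ by $(*)$, and it is not $f_0$, $f_M$ or a vertex of a
wall. So it is one of the $b$ vertices $f_{(j-1)D+6},f_{(j-1)D+9},\dots,f_{jD}$ of
some bin $j$.

The chosen vertices are distinct. Indeed, if two marked edges spanned a common
vertex, then one of them would span an end of the other. This contradicts $(*)$,
because the marked edges form an induced matching of $H$.

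Finally, the vertices chosen for one piece lie in one bin. If they met bins $j<j'$,
then by~\eqref{eq:wall} the piece would have vertices on both sides of $T_j$.
Assigning each piece to its bin gives a packing.
\end{proof}

\begin{theorem}\label{thm:hard}
For every fixed $k\geq3$, it is NP-complete to decide whether a graph is proper
$k$-thin, and NP-complete to decide whether a given partition into $k$ classes has a
strongly consistent ordering.
\end{theorem}

\begin{proof}
Both problems are in NP, and $G^*$ can be built in polynomial time. For $k=3$,
hardness follows from Lemmas~\ref{lem:rigid}, \ref{lem:yes} and~\ref{lem:no}.

Let $k>3$. For the second problem, add $k-3$ isolated vertices, each in a class of
its own. For the first, we use a result of Bonomo and de Estrada~\cite{BD} (see
also~\cite[Section~4.1]{BGOSS}): for every graph $G$, adding a universal vertex to
three disjoint copies of $G$ gives a graph of proper thinness $\pthin(G)+1$. Applying
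this operation $k-3$ times to $G^*$ completes the reduction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} F.~Bonomo, D.~de Estrada, On the thinness and proper thinness of a
graph, Discrete Appl. Math. 261 (2019) 78--92.

\bibitem{BB} F.~Bonomo-Braberman, G.A.~Brito, Intersection models and forbidden
pattern characterizations for 2-thin and proper 2-thin graphs, Discrete Appl. Math.
339 (2023) 53--77. arXiv:2104.03937.

\bibitem{BGOSS} F.~Bonomo-Braberman, C.L.~Gonzalez, F.S.~Oliveira, M.S.~Sampaio Jr.,
J.L.~Szwarcfiter, Thinness of product graphs, Discrete Appl. Math. 312 (2022) 52--71.

\bibitem{BMP} F.~Bonomo-Braberman, I.~Maqueda, N.~Pardal, \'Arboles de thinness
propia 2, in: Jornadas Argentinas de Inform\'atica (JAIIO).

\bibitem{CMO} S.~Chandran, C.~Mannino, G.~Oriolo, The independent set problem and
the thinness of a graph, manuscript, 2007.

\bibitem{FMM} C.M.H.~de Figueiredo, J.~Meidanis, C.P.~de Mello, A linear-time
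algorithm for proper interval graph recognition, Inform. Process. Lett. 56 (1995)
179--184.

\bibitem{GGJK} M.R.~Garey, R.L.~Graham, D.S.~Johnson, D.E.~Knuth, Complexity results
for bandwidth minimization, SIAM J. Appl. Math. 34 (1978) 477--495.

\bibitem{GJ} M.R.~Garey, D.S.~Johnson, Computers and Intractability: A Guide to the
Theory of NP-Completeness, Freeman, San Francisco, 1979.

\bibitem{MORC} C.~Mannino, G.~Oriolo, F.~Ricci, S.~Chandran, The stable set problem
and the thinness of a graph, Oper. Res. Lett. 35 (2007) 1--9.

\bibitem{RBB} B.~Rivero, E.~Brandwein, F.~Bonomo-Braberman, Proper thinness at most
2: threshold and trivially perfect graphs, arXiv:2611.23576, 2026.

\bibitem{Saxe} J.B.~Saxe, Dynamic-programming algorithms for recognizing
small-bandwidth graphs in polynomial time, SIAM J. Algebraic Discrete Methods 1
(1980) 363--369.

\bibitem{Shitov} Y.~Shitov, Graph thinness: a lower bound and complexity, Pacific J.
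Math. 339 (2025) 333--343.

\bibitem{SBS} J.~Spinrad, A.~Brandst\"adt, L.~Stewart, Bipartite permutation graphs,
Discrete Appl. Math. 18 (1987) 279--292.

\end{thebibliography}

\end{document}
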